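\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title{A protocol for almost all instances of the\\ generalized Russian cards problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A deck of $n$ cards is dealt to Alice, Bob and Cath, who receive $a$, $b$ and $c$ of them. The generalized Russian cards problem asks for which sizes $(a,b,c)$ Alice and Bob can learn each other's hands through public announcements, while Cath remains unsure about the owner of every card outside her hand. Published solutions need one of the two communicating players to hold more cards than Cath.

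We show that no such advantage is needed. Our ``selection protocol'' solves the problem whenever $n$ is large and $a,b\geq \kappa n\ln\ln n/\sqrt{\ln n}$, where $\kappa$ is an absolute constant. Thus almost all sizes are solvable, and the eavesdropper's share of the deck may tend to one. We also show that no protocol of any length exists when $n\geq 7(a+b)\min\{a,b\}^2$.
\end{abstract}

\section{Introduction}

This article studies how large an eavesdropper can be defeated in the following problem \cite{albert,russian}, when no limit is placed on the length of the conversation.

\paragraph{The generalized Russian cards problem}
\begin{quote}
A publicly known deck of $n=a+b+c$ cards is dealt face down, $a$ cards to Alice, $b$ to Bob and $c$ to Cath. Alice and Bob then talk, and Cath hears everything they say. When they finish, both must know the whole deal. For each card that Cath does not hold, she must still be unable to tell which of the two has it.

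For which sizes $(a,b,c)$ can this be done?
\end{quote}

As usual, the players share no secret apart from the deal, the protocol is known to Cath, and nobody's computing power is bounded. The protocol must succeed on every deal. The security requirement is the one that Swanson and Stinson call {\em weak $1$-security} \cite{swanson}.

The main published results are the following; see \cite{rajsbaum} for further references.
\begin{enumerate}
\item There are two-step solutions for $c=1$ and $a,b>2$ \cite{additive}, and for several families of sizes that come from designs and finite geometries \cite{albert,geometric,additional}. Some of these achieve stronger notions of security \cite{landerreche,swanson,additional}.
\item A two-step solution in which Alice speaks first requires $c<a-1$ \cite{albert}.
\item The size $(4,4,2)$ can be solved in three steps but not in two \cite{threesteps}.
\item The four-step colouring protocol of Cord\'on-Franco, van Ditmarsch, Fern\'andez-Duque and Soler-Toscano \cite{colouring} lets $c$ have order $a^2$, provided that Bob holds nearly the whole deck.
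\end{enumerate}
In all of these solutions $c<\max\{a,b\}$. The question of which sizes admit a protocol of some length is raised in \cite{colouring,geometric}. To our knowledge, it was open whether Cath can be defeated when she holds most of the deck, and no general bound on $c$ was known for protocols of unrestricted length.

Our main result (Theorem~\ref{main}) is that, for an absolute constant $\kappa$ and all large $n$, the problem has a solution whenever
\[\min\{a,b\}\ \geq\ \kappa\, n\,\frac{\ln\ln n}{\sqrt{\ln n}}.\]
There are no arithmetic conditions on the size. In particular, the proportion of solvable sizes tends to $1$, and in a large deck Alice and Bob succeed with one percent of the cards each. In the other direction, every solvable size satisfies $n<7(a+b)\min\{a,b\}^2$ (Theorem~\ref{impossible}).

The closest precedent concerns a different task. Fischer, Paterson and Rackoff \cite{fpr} showed that two players who each hold a fixed fraction of a large deck can agree on a secret bit. Fischer and Wright \cite{fw} did this more efficiently, by repeatedly turning two portions of the deck into one where the eavesdropper has a smaller share. We borrow from them this idea of trading many portions for a better one. Their protocols, however, give away the owners of many cards, and they do not tell Alice and Bob the deal. Our work lies in making the trade without exposing a single card.

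Section~\ref{secdef} fixes the definitions. Section~\ref{secprot} describes the protocol and proves it safe and informative, assuming that certain positions can be reached. Section~\ref{secexec} shows how to reach them, and Section~\ref{secparam} works out the sizes for which this is possible. Section~\ref{seclimits} contains the negative results.

\section{Protocols and security}\label{secdef}

We use the model of \cite{colouring}. The deck $D$ has $n=a+b+c$ cards, where $a,b\geq1$. A {\em deal} is a partition $(A,B,C)$ of $D$ into hands of sizes $a,b,c$. We write $\binom Pk$ for the family of $k$-subsets of $P$. A {\em run} is a finite sequence of announcements.

\begin{definition}[Protocol]
A {\em protocol} of length $L$ assigns a speaker, Alice or Bob, to every run of length less than $L$. For each hand that this speaker might hold, it gives a finite set of {\em permitted} announcements. An {\em execution} is a deal together with a run in which every announcement is permitted for the hand of its speaker.
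\end{definition}

\begin{definition}[Solvability]
A protocol of length $L$ is
\begin{enumerate}
\item {\em executable} if every execution of length less than $L$ can be extended;
\item {\em informative} if two different executions of length $L$ with the same run never give the same hand to Alice, or the same hand to Bob;
\item {\em safe} if, for every execution and every card $x$ that Cath does not hold, there is an execution with the same run and the same hand for Cath in which $x$ has the other owner.
\end{enumerate}
The size $(a,b,c)$ is {\em solvable} if some protocol has all three properties.
\end{definition}

In \cite{colouring}, executability only asks that each deal have some execution of full length. We require that the players never get stuck, whichever permitted announcements they choose. Theorem~\ref{impossible} holds under either reading.

We shall keep track of public knowledge as follows.

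\begin{definition}[Position]
A {\em position} is a pair $(\cA,\cB)$, where $\cA\subseteq\binom D\alpha$ and $\cB\subseteq\binom D\beta$ for some $\alpha,\beta\geq0$. A {\em deal of the position} is a pair of disjoint sets $A\in\cA$ and $B\in\cB$. The position is {\em safe} if, for each of its deals $(A,B)$ and each $x\in A\cup B$, it has a deal with the same union in which $x$ has changed hands.
\end{definition}

Every run determines a position: $\cA$ consists of the hands for which all of Alice's announcements in the run are permitted, and similarly for $\cB$. The executions with that run correspond exactly to the deals of this position. Hence a protocol is safe if and only if the position of every run is safe.

\section{The protocol}\label{secprot}

Informally, the selection protocol has four phases.
\begin{enumerate}
\item {\em Splitting.} Alice and Bob isolate many small sets of cards, each of which is known to contain $j$ cards of hers and $j$ of his.
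\item {\em Selection.} They repeatedly turn a batch of such sets into a single one where their cards are slightly denser.
\item {\em Clearing.} From the dense sets they obtain sets in which Cath has no cards at all. These provide a short shared secret.
\item {\em Disclosure.} They use the secret to agree on a fictitious exchange of at most two cards each, and they publish the deal that would result.
\end{enumerate}
The last phase hides only a small exchange. We must therefore make sure, throughout the first three, that every card can be moved by an exchange of this kind.

\begin{definition}[Loose position]
An {\em exchange} turns a deal $(A,B)$ of a position into a deal $(A',B')$ of the same position with $A'\cup B'=A\cup B$ and $|A\setminus A'|\leq2$. The position is {\em loose} if, for each of its deals $(A,B)$, every card of $A\cup B$ changes hands in some exchange.
\end{definition}

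Our positions will be assembled from simple factors.

\begin{definition}[Products, piles and keys]
The {\em product} $(\cA,\cB)\otimes(\cA',\cB')$ is the position in which Alice's hands are the unions $A\cup A'$ of disjoint sets $A\in\cA$ and $A'\in\cA'$, and similarly for Bob.

A {\em pile} is a position $[\alpha,\beta;P]=\big(\binom P\alpha,\binom P\beta\big)$ with $P\subseteq D$. The pile $[j,j;P]$ has {\em rank} $j$ and {\em ratio} $|P|/j$. A pile is a {\em key} if $\alpha,\beta\geq1$ and $|P|=\alpha+\beta$.
\end{definition}

The initial position is $[a,b;D]$. The factors of a product may use overlapping sets of cards. A hand belongs to the product if it can be divided in {\em some} way into {\em shares}, one for each factor, and a player is never tied to a particular division. For example,
\begin{equation}\label{divide}
[\alpha+\alpha',\beta+\beta';P]=[\alpha,\beta;P]\otimes[\alpha',\beta';P].
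\end{equation}
A pile is loose if $\alpha,\beta\geq1$ or $\alpha=\beta=0$. A product of loose positions is loose, because all the shares in a deal are disjoint, so an exchange in one factor does not disturb the others.

Say that a set $X$ is {\em light} on a set $F$ if $|X\cap F|\leq1$. For $F,G\subseteq P$, let $[\alpha,\beta;P]^{F,G}$ be obtained from $[\alpha,\beta;P]$ by keeping only those hands of Alice that are light on $F$ and those hands of Bob that are light on $G$. For $\alpha,\beta\geq1$ we have
\begin{equation}\label{peel}
[\alpha,\beta;P]^{F,F}=[\alpha-1,\beta-1;P\setminus F]\otimes[1,1;P].
\end{equation}

\begin{exam}\label{exgain}
A pile of rank $9$ on $36$ cards has ratio $4$. If both players announce that they are light on the same six cards, then \eqref{peel} yields a pile of rank $8$ on $30$ cards, whose ratio is $3.75$. No card has been exposed, since the new position is a product of loose piles.
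\end{exam}

The players will not always be able to name the same set. The next lemma shows that this does no harm.

\begin{lemm}\label{looselemm}
Suppose that $\beta>|F|$ and $\alpha>|G|$, and that either $F=G$ or $|F\cap G|\leq1$. Then $[\alpha,\beta;P]^{F,G}$ is loose.
\end{lemm}

\begin{proof}
Let $(A,B)$ be a deal. By symmetry it is enough to move a given $x\in A$. Fix $y'\in B\setminus F$. If $x\notin G$ or $B\cap G=\varnothing$, we may trade $x$ for $y'$.

Otherwise $x\in G$ and $B\cap G=\{y\}$ for some $y$. We may trade $x$ for $y$, unless $y\in F$ and Alice has a card $x'\neq x$ in $F$. In that case $x\notin F$, so $F\neq G$. Hence $F\cap G=\{y\}$ and $x'\notin G$. Now trade $\{x,x'\}$ for $\{y,y'\}$. Alice's only card in $F$ is then $y$, and Bob's only card in $G$ is $x$.
\end{proof}

Next we say what it means for the players to be able to reach a position.

\begin{definition}[Forcing]\label{defforce}
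Let $\cT$ be a class of positions. The positions that {\em force} $\cT$ are generated by the following rules.
\begin{enumerate}
\item A position without deals forces $\cT$.
\item If $T\in\cT$ and $J$ is loose, then $T\otimes J$ forces $\cT$.
\item If $\cA=\cA_1\cup\dots\cup\cA_k$ and every $(\cA_i,\cB)$ forces $\cT$, then so does $(\cA,\cB)$. The same holds with the roles of the players reversed.
\end{enumerate}
\end{definition}

The third rule describes an announcement in which Alice may name {\em any} $i$ such that her hand lies in $\cA_i$. Whenever we use it, we must check that the new families are contained in the old one and that they cover it.

\begin{lemm}\label{compose}
Suppose that $S$ forces $\cT$.
\begin{enumerate}
\item If every member of $\cT$ forces $\cT'$, then $S$ forces $\cT'$.
\item If $S'$ forces $\cT'$, then $S\otimes S'$ forces $\{T\otimes T':T\in\cT,\ T'\in\cT'\}$.
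\end{enumerate}
\end{lemm}

\begin{proof}
Products distribute over unions of families, and a product has no deals if one of its factors has none. By induction on the rules, $S\otimes R$ therefore forces $\{T\otimes R:T\in\cT\}$ for every position $R$. In particular, multiplying a position by a loose factor preserves what it forces. The first claim now follows by induction on the rules. For the second, treat the two factors in turn and apply the first.
\end{proof}

We will use this lemma without further mention. Put $\ell=\lceil2\log_2(n+1)\rceil$, so that every set of at most two cards can be given an $\ell$-bit name. The purpose of the first three phases is to establish that
\begin{equation}\label{goal}
[a,b;D]\ \text{ forces a product of $4\ell+4$ keys.}
\end{equation}

Consider a product of $4\ell+4$ keys, on sets $Q_1,\dots,Q_{4\ell+4}$, with a loose position $J$. If it has a deal, then the $Q_i$ are pairwise disjoint; let $Q$ be their union. A deal of the product consists of an arbitrary deal of each key, together with a deal $(A_0,B_0)$ of $J$ that avoids $Q$. Alice and Bob both know the owner of every card of $Q$. Let $e_i\in\{0,1\}$ record whether Alice holds the first card of $Q_i$, in some fixed order of the deck. The {\em pad} is the string of the $2\ell+2$ bits $e_{2i-1}+e_{2i}\bmod 2$. To {\em encrypt} a message is to add it, bit by bit, to the next unused part of the pad.

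\begin{definition}[Selection protocol]
Assume \eqref{goal}, and fix a derivation of it by the rules of Definition~\ref{defforce}. The players make the announcements given by the third rule until they reach a product of $4\ell+4$ keys with a loose position $J=(\cA,\cB)$. With the notation above, they then proceed as follows.
\begin{enumerate}
\item Alice chooses any $X\subseteq A_0$ with $|X|\leq2$ and announces it encrypted.
\item Bob chooses any $Y\subseteq B_0$ with $|Y|\leq2$. He announces, encrypted, both $Y$ and whether $(B_0\setminus Y)\cup X\in\cB$.
\item Alice announces, encrypted, whether $(A_0\setminus X)\cup Y\in\cA$. She also announces in the clear a set $A^*$, which is $(A_0\setminus X)\cup Y$ if both answers were yes, and $A_0$ otherwise.
\item Bob announces Cath's hand.
\end{enumerate}
Dummy announcements are appended to give all runs the same length.
\end{definition}

\begin{theo}\label{correct}
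If \eqref{goal} holds, then the selection protocol is executable, informative and safe.
\end{theo}

\begin{proof}
In each use of the third rule the new families cover the old one, so the speaker always has a permitted announcement. They are also contained in the old one, so the position of the run is exactly the current position of the derivation. An execution cannot reach a position without deals, so it reaches the four closing steps. After the third of these Bob can recover $A_0$ from $A^*$, and so he knows the deal. After the fourth, Alice knows it too.

Since every execution can be completed, it suffices to check safety for executions of full length. Fix one, and put $B^*=(A_0\cup B_0)\setminus A^*$. Whatever the two answers were, $(A^*,B^*)$ is a deal of $J$. Let $(A',B')$ be this deal, or any deal obtained from it by an exchange. Players holding $(A',B')$ could choose $X=A'\setminus A^*$ and $Y=B'\setminus B^*$. Both would answer yes, and they would announce the same set $A^*$ and the same hand for Cath. For a suitable value of the pad, their encrypted messages would also be the ones in the given run.

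Every value of the pad arises from some deal of the keys. This remains true if the owner of one card of $Q$ is prescribed, because each bit of the pad depends on two keys. So the run is consistent with either owner for each card of $Q$. It is also consistent with every $(A',B')$ as above. Since $J$ is loose, these include both owners for each card of $A_0\cup B_0$.
\end{proof}

\section{Executability}\label{secexec}

We now supply the moves needed for \eqref{goal}, beginning with splitting. Alice cannot simply announce that she has cards in some small set, because Bob might have none there. Instead, the players shrink several sets a little at a time, and Bob follows wherever he can.

\begin{lemm}[Splitting]\label{split}
Let $P\neq\varnothing$ and let $h,k,M,t$ be positive integers. Put $g=\lceil\sqrt{|P|}\rceil$ and $z=\lceil|P|/M\rceil$. If
\[k\geq g\qquad\text{and}\qquad M(k+2g)+(t-1)z<h,\]
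then $[h,h;P]$ forces a product of $t$ piles of rank $k$, each on at most $z+4k$ cards.
\end{lemm}

\begin{proof}
Partition $P$ into sets $Z_1,\dots,Z_M$ of size at most $z$. By \eqref{divide},
\[[h,h;P]=[\alpha_0,\beta_0;P]\otimes S_1\otimes\dots\otimes S_M,\qquad S_i=[k+2g,2g;P],\]
where $\alpha_0\geq1$ and $\beta_0>Mk+(t-1)z$. We call the first factor the {\em reserve}. The factors $S_i$ will change, and additional loose factors will be set aside. At any time $S_i$ is either a pile
\[[k+2g-s_i,\,2g-s_i;\,T_i],\qquad Z_i\subseteq T_i\subseteq P,\quad |T_i|=|P|-s_ig,\]
or it is {\em pending}. The latter means that it is such a pile with Alice's hands required to be light on a $g$-set $F_i\subseteq T_i\setminus Z_i$. Since $|P|\leq g^2$, we always have $s_i\leq g$, and $s_i<g$ if $S_i$ is pending. By Lemma~\ref{looselemm} with $G=\varnothing$, every $S_i$ is always loose.

If $S_i$ is not pending and $|T_i\setminus Z_i|\geq k+3g$, then Alice's share in $S_i$ misses some $g$-subset of $T_i\setminus Z_i$. She announces a $g$-subset $F_i$ of $T_i\setminus Z_i$ on which the share is light, and $S_i$ becomes pending. When she has no such move left, each $S_i$ is either pending or {\em finished}, meaning that it is a pile with $|T_i|\leq z+4k$. Bob then makes an announcement of one of two kinds.
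\begin{enumerate}
\item[(i)] He names a pending $S_i$ and announces that his share in it is light on $F_i$. By \eqref{peel}, this increases $s_i$ by one, removes $F_i$ from $T_i$ and sets aside a loose factor. The turn returns to Alice.
\item[(ii)] He names $t$ finished factors. His share in each of them grows by $k$ cards, and his share in the reserve shrinks by $tk$ cards. The process stops.
\end{enumerate}
Both kinds give subfamilies of his current family. For (ii), this is because the extra cards can be returned to the reserve.

To see that these subfamilies cover, divide one of Bob's hands into shares, and call $i$ {\em rich} if the reserve share has at least $k$ cards in $Z_i$. There are at least $t$ rich indices, since $\beta_0>Mk+(t-1)z$. If all of them are finished, an announcement (ii) is available. Otherwise some rich $S_i$ is pending. His share in $S_i$ has at most $g\leq k$ cards in $F_i$. Trading these for reserve cards in $Z_i$ gives another division of the same hand, for which (i) is available.

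There are at most $Mg$ announcements of kind (i), so the process stops. Each of the $t$ named factors is then
\[[k,k;T_i]\otimes[2g-s_i,2g-s_i;T_i].\]
All other factors are loose. This includes the reserve, as $\beta_0>Mk\geq tk$.
\end{proof}

We turn to selection, which is the main step. In a pile of ratio $\rho$, a random set of $3\rho/2$ cards contains on average $3/2$ cards of a given hand. Yet the hand is light on it with probability about $\frac52e^{-3/2}\approx0.558$. So each player is light on a majority of these sets, and by \eqref{peel} any set on which both are light lowers the ratio, as in Example~\ref{exgain}. In view of Lemma~\ref{looselemm}, we want to use sets that have small intersections.

\begin{lemm}\label{lines}
The following holds for every sufficiently large constant $\Lambda$. Let $|P|=N$ and $\rho=N/j$, and suppose that
\begin{equation}\label{rankcond}
\rho\geq 7/3\qquad\text{and}\qquad j\geq\Lambda\rho^2\ln\rho.
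\end{equation}
Put $f=\lfloor3\rho/2\rfloor$. Then there is a non-empty family of $f$-subsets of $P$, called {\em lines}, such that two different lines share at most one card, and every $j$-subset of $P$ is light on at least $51\%$ of the lines.
\end{lemm}

\begin{proof}
Draw a sequence of $f$ cards from $P$, uniformly and independently. The probability that at most one entry lies in a given $j$-set is
\[(1-p)^{f-1}\big(1+(f-1)p\big),\qquad p=\frac1\rho\leq\min\Big\{\frac37,\frac3{2f}\Big\}.\]
This decreases with $p$, and we claim that it exceeds $0.515$. For $f=3,4,5,6,7$, its values at the largest allowed $p$ exceed $0.606$, $0.518$, $0.528$, $0.533$ and $0.537$, respectively. For $f\geq8$, the inequality $\ln(1-x)\geq-x/\sqrt{1-x}$ gives $(1-\frac3{2f})^{f-1}\geq e^{-3/2}$. The probability is then at least $e^{-3/2}(\frac52-\frac3{16})>0.515$.

Draw $L=\lceil10^6j\ln(e\rho)\rceil$ such sequences independently. By Hoeffding's inequality \cite{hoeffding}, a sum of $L$ independent indicators falls $\varepsilon L$ below its mean with probability at most $e^{-2\varepsilon^2L}$. There are at most $(e\rho)^j$ sets of size $j$. So, except with probability $(e\rho)^{-j}<1/2$, each of them contains at most one entry of at least $0.514L$ of the sequences.

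Call a sequence {\em bad} if it repeats a card or shares two cards with another sequence. A given sequence is bad with probability at most
\[\frac{f^2}N+\frac{Lf^4}{N^2}=O\Big(\frac{\rho^2\ln\rho}j\Big),\]
which is below $0.001$ if $\Lambda$ is large. By Markov's inequality, with probability at least $2/3$ there are at most $0.003L$ bad sequences. Take an outcome in which both events occur, and delete the bad sequences.
\end{proof}

The players must now find a line on which both are light. Any discussion of their hands threatens to leave extra constraints on the resulting pile, and these would prevent us from repeating the step. We avoid this by working with many piles at once and placing all the extra constraints on the piles that are not selected.

Consider $m=N^4$ piles $[j,j;P_i]$ with $|P_i|=N$, satisfying \eqref{rankcond}. Fix a family of lines in each, and put $d=N^2$. A {\em profile} is a tuple $X=(X_1,\dots,X_m)$ with $X_i\in\binom{P_i}j$. A {\em word} is a tuple $w=(F_1,\dots,F_m)$, where $F_i$ is a line of $P_i$. Define
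\[\Gamma_X(w)=\{i:X_i\text{ is light on }F_i\},\qquad\Gamma_X(S)=\bigcup_{w\in S}\Gamma_X(w).\]
Call $w$ {\em poor} for $X$ if $|\Gamma_X(w)|\leq2d$.

\begin{definition}[Code]\label{defcode}
A {\em code} is a list of $2^m$ words, with repeated entries regarded as distinct, such that for every profile $X$:
\begin{enumerate}
\item some word $w$ of the list has $\Gamma_X(w)=\{1,\dots,m\}$;
\item fewer than $d$ words of the list are poor for $X$.
\end{enumerate}
\end{definition}

\begin{lemm}\label{codes}
If $\Lambda$ is large enough, then for every profile there is a code in which no word is poor for that profile.
\end{lemm}

\begin{proof}
Note that $N\geq\Lambda$ by \eqref{rankcond}. Choose $2^m$ words uniformly and independently. For any profile, the expected number of poor words is at most
\[2^m\binom m{2d}0.49^{\,m-2d}\leq(3m)^{2d}\,0.98^m\leq e^{-m/100},\]
since $m=d^2$ is large. There are at most $2^{Nm}$ profiles. The first condition on a code fails with probability at most
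\[2^{Nm}(1-0.51^m)^{2^m}\leq2^{Nm}\exp(-1.02^m),\]
and the second with probability at most $2^{Nm}e^{-dm/100}$. The given profile has a poor word with probability at most $e^{-m/100}$. For large $N$ these three numbers add up to less than $1$.
\end{proof}

From now on $\Lambda$ is fixed, large enough for Lemmas~\ref{lines} and~\ref{codes} and for \eqref{rankcond} to imply $j>f$.

Bob will not announce that the code has no poor word for him. He will make a weaker statement, which is designed to survive exchanges. In the next definition we allow one coordinate of the profile to be missing, in which case $\Gamma_X$ refers only to the other coordinates.

\begin{definition}[Suitable profile]
Let $\cW$ be a set of words from a code. A profile $X$ {\em suits} $\cW$ if
\[|\Gamma_X(S)|\geq|S|\qquad\text{for all $S\subseteq\cW$ with $|S|<2d$.}\]
Such a set $S$ is {\em tight} if equality holds.
\end{definition}

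\begin{lemm}\label{tight}
If $X$ suits $\cW$, then every tight set has fewer than $d$ words, and every union of tight sets is tight.
\end{lemm}

\begin{proof}
By the second condition on a code, any set $S$ of at least $d$ words has $|\Gamma_X(S)|\geq2d$, even if a coordinate is missing. This gives the first claim. If $S$ and $S'$ are tight, it follows that $|S\cup S'|<2d$, and so
\begin{align*}
|S\cup S'|\leq|\Gamma_X(S\cup S')|&\leq|\Gamma_X(S)|+|\Gamma_X(S')|-|\Gamma_X(S\cap S')|\\
&\leq|S|+|S'|-|S\cap S'|=|S\cup S'|.\qedhere
\end{align*}
\end{proof}

\begin{prop}[Selection]\label{select}
Assume \eqref{rankcond}. A product of $N^4$ piles of rank $j$, each on $N$ cards, forces a pile of rank $j-1$ on $N-\lfloor3\rho/2\rfloor$ cards.
\end{prop}

\begin{proof}
A division of a hand into shares is a profile. Each of the following announcements is permitted for a hand if some division of that hand has the stated property.
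\begin{enumerate}
\item Bob announces a code $\cW$ which his profile $B=(B_1,\dots,B_m)$ suits.
\item Alice announces a word $w=(F_1,\dots,F_m)$ of $\cW$ such that each of her shares $A_k$ is light on $F_k$.
\item Bob announces an index $i$ such that $B_i$ is light on $F_i$ and $(B_k)_{k\neq i}$ suits $\cW\setminus\{w\}$.
\end{enumerate}
The first announcement is always available by Lemma~\ref{codes}, and the second by the definition of a code.

The property in the third announcement implies the one in the first, because adding $w$ to a set of words contributes the new index $i$. So it defines a subfamily of Bob's current family. To see that it is available, suppose that $B$ suits $\cW$, and let $S^*$ be the union of the tight sets that do not contain $w$. By Lemma~\ref{tight}, $S^*$ is tight and $|S^*|<d$. Hence
\[|\Gamma_B(S^*\cup\{w\})|\geq|S^*|+1>|\Gamma_B(S^*)|,\]
and there is an index $i\in\Gamma_B(w)\setminus\Gamma_B(S^*)$. Deleting coordinate $i$ does not change $\Gamma_B(S)$ for any tight $S\subseteq\cW\setminus\{w\}$, and sets that are not tight can afford to lose one index. So Bob may announce $i$.

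In the third announcement, the condition on $B_i$ is separate from the condition on the other shares. The resulting position is therefore
\[[j,j;P_i]^{F_i,F_i}\otimes J,\]
where $J$ involves the coordinates $k\neq i$. In $J$, each $A_k$ is light on $F_k$, and $B'=(B_k)_{k\neq i}$ suits $\cW\setminus\{w\}$. By \eqref{peel}, it only remains to prove that $J$ is loose.

Take a deal of $J$, divided into shares in this way, and a card $x\in A_k\cup B_k$. Let $S'$ be the union of the subsets of $\cW\setminus\{w\}$ that are tight for $B'$. By Lemma~\ref{tight} we have $|S'|<d$, so every $S\subseteq S'$ satisfies $|\Gamma_{B'}(S)|\geq|S|$. Hall's theorem \cite{hall} gives an injection $\sigma$ on $S'$ with $\sigma(v)\in\Gamma_{B'}(v)$ for all $v$. If $k=\sigma(v)$ for some $v$, let $G$ be the $k$th line of $v$. Otherwise let $G=\varnothing$. In both cases $B_k$ is light on $G$.

If $B_k$ is replaced by any $j$-subset of $P_k$ that is light on $G$, then the profile still suits $\cW\setminus\{w\}$. Indeed, a set that was not tight loses at most the index $k$, and a set $S$ that was tight keeps the $|S|$ indices in $\sigma(S)$. Finally, either $G=F_k$ or $|F_k\cap G|\leq1$. By Lemma~\ref{looselemm}, some exchange in $[j,j;P_k]^{F_k,G}$ moves $x$, and we have just seen that it is also an exchange in $J$.
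\end{proof}

Selection can be repeated until the ratio drops to $7/3$. From there, halving is enough.

\begin{lemm}[Clearing]\label{clear}
A pile of ratio at most $7/3$ forces a key.
\end{lemm}

\begin{proof}
For a pile $[\alpha,\beta;P]$, put $\gamma=|P|-\alpha-\beta$. We prove by induction on $t$ that the pile forces a key if
\[\gamma<2^t,\qquad\alpha\geq2^t,\qquad|P|-\alpha\geq2^{t+1}.\]
For $t=0$ the pile is a key or has no deals. For $t\geq1$, Alice announces a partition $P=P_1\cup P_2$ and her numbers of cards $\alpha_1,\alpha_2$ in the two parts. She can do this so that $\alpha_i\geq2^{t-1}$ and $|P_i|-\alpha_i\geq2^t$. Bob then announces his numbers $\beta_1,\beta_2$, and the position becomes $[\alpha_1,\beta_1;P_1]\otimes[\alpha_2,\beta_2;P_2]$. If it has a deal, then the numbers $\gamma_i=|P_i|-\alpha_i-\beta_i$ are non-negative and add up to $\gamma$. Hence $\beta_i\geq2^t-\gamma\geq1$, so both piles are loose. One of them has $\gamma_i<2^{t-1}$, and the induction hypothesis applies to it.

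Now let $\alpha=\beta=j$ and $\gamma\leq j/3$. If $\gamma\leq0$, the pile is a key or has no deals. Otherwise take the least $t$ with $2^t>\gamma$. Then $2^t\leq2\gamma\leq j$ and $2^{t+1}\leq4\gamma\leq j+\gamma=|P|-\alpha$.
\end{proof}

Together, selection and clearing overcome any initial ratio.

\begin{theo}\label{manypiles}
Let $R\geq3$, $j=\lceil49\Lambda R^2\ln R\rceil$ and $2j\leq N\leq Rj$. A product of $N^{4j}$ piles of rank $j$, each on $N$ cards, forces a key.
\end{theo}

\begin{proof}
Put $(j_0,N_0)=(j,N)$ and $\rho_s=N_s/j_s$. As long as $\rho_s>7/3$, put
\[j_{s+1}=j_s-1,\qquad N_{s+1}=N_s-\lfloor3\rho_s/2\rfloor.\]
Since $\lfloor3\rho_s/2\rfloor\geq3\rho_s/2-1$, for $j_s\geq2$ we have
\[\rho_{s+1}-2\ \leq\ (\rho_s-2)\,\frac{j_s-3/2}{j_s-1}\ \leq\ (\rho_s-2)\sqrt{\frac{j_{s+1}}{j_s}}.\]
By induction, whenever $\rho_s>7/3$ we have $\rho_s\leq R$ and
\[j_s\geq\frac{j}{R^2}(\rho_s-2)^2\geq49\Lambda\ln R\cdot\Big(\frac{\rho_s}7\Big)^2\geq\Lambda\rho_s^2\ln\rho_s.\]
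So \eqref{rankcond} holds in every round, and the ratio is at most $7/3$ after fewer than $j$ rounds.

In round $s$, group the piles into batches of $N_s^4\leq N^4$ and apply Proposition~\ref{select} to each batch. Surplus piles are loose and may be set aside. After $s$ rounds there are at least $N^{4(j-s)}$ piles. So a pile remains at the end, and Lemma~\ref{clear} applies to it.
\end{proof}

\section{Finding suitable parameters}\label{secparam}

Theorem~\ref{manypiles} needs many piles of small rank. Splitting provides them, at the cost of only a constant factor in the ratio.

\begin{lemm}\label{small}
Let $n$ be sufficiently large. Suppose that $(\ln n)^{1/3}\leq K\leq\ln n$ and $a,b\geq n/K$, and let $j$ be an integer with $K^2\ln K\leq j\leq\sqrt n$. Then $[a,b;D]$ forces a product of $\lceil n^{1/10}\rceil$ piles of rank $j$ and ratio at most $16K$.
\end{lemm}

\begin{proof}
By \eqref{divide} we may start from $[h,h;D]$, where $h=\min\{a,b\}-1$. Apply Lemma~\ref{split} with
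\[k=\lceil h^{7/8}\rceil,\qquad M=\lfloor h^{1/8}/2\rfloor,\qquad t=\lceil n^{1/10}\rceil.\]
Here $g=o(k)$ and $z\leq(2+o(1))Kk$. Thus $M(k+2g)=(\frac12+o(1))h$ and $tz=o(h)$, and the hypotheses hold. We obtain $t$ piles of rank greater than $j$ and ratio at most $3K$. We reduce the rank of each of them separately.

Consider a pile of rank $h>4j$ and ratio $\rho\leq4K$. Then $\rho\leq\sqrt h$, so $g\leq h^{3/4}+1$. Apply Lemma~\ref{split} with
\[k=\max\{\lceil h^{7/8}\rceil,j\},\qquad M=\Big\lceil\frac h{k+2g}\Big\rceil-1,\qquad t=1.\]
Since $Mk\geq h(1-2g/k-k/h)$, the new pile has rank $k$ and ratio at most
\[\frac{\rho}{1-2g/k-k/h}+5.\]
If $k>j$, this is $(1+O(h^{-1/8}))\rho+5$. There are $O(\ln\ln n)=o(K)$ steps of this type. The ranks at least halve in each step and stay above $j$, so the terms $h^{-1/8}$ add up to $o(1)$. Hence the ratio stays below $4K$ during these steps.

The reduction ends in one of two ways. A step with $k=j$ has $k/h<1/4$ and leaves a ratio of at most $2\rho+5$. Otherwise we reach a rank $h$ with $j<h\leq4j$, and we set aside the loose factor $[h-j,h-j;P]$ by \eqref{divide}. In both cases the final ratio is at most $16K$.
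\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
There is a constant $\kappa$ such that, for all sufficiently large $n=a+b+c$, the size $(a,b,c)$ is solvable whenever
\[\min\{a,b\}\geq\kappa\,n\,\frac{\ln\ln n}{\sqrt{\ln n}}.\]
\end{theo}

\begin{proof}
Put
\[K=\frac{\sqrt{\ln n}}{\kappa\ln\ln n},\qquad R=16K,\qquad j=\lceil49\Lambda R^2\ln R\rceil.\]
By Lemma~\ref{small}, the initial position forces a product of at least $n^{1/10}$ piles of rank $j$, each on at most $Rj$ cards. We may assume that this product has a deal, so that each pile has at least $2j$ cards. At least $n^{1/10}/(Rj)$ of the piles have the same number $N$ of cards. Now
\[\ln\big(N^{4j}\big)\leq4j\ln(Rj)=O(K^2\ln^2K)=O\Big(\frac{\ln n}{\kappa^2}\Big),\]
with absolute implied constants. Fix $\kappa$ so that $N^{4j}\leq n^{1/20}$ for large $n$. Since $Rj$ and $\ell$ are bounded by powers of $\ln n$, we can form $4\ell+4$ batches of $N^{4j}$ piles on $N$ cards and set the other piles aside. By Theorem~\ref{manypiles}, each batch forces a key. This proves \eqref{goal}, and Theorem~\ref{correct} applies.
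\end{proof}

\begin{cor}
For every $\varepsilon>0$ and all sufficiently large $n$, every size with $a,b\geq\varepsilon n$ is solvable. Among all sizes with $a+b+c=n$, the proportion that are not solvable is $O(\ln\ln n/\sqrt{\ln n})$.
\end{cor}

\begin{proof}
The first claim is immediate. For the second, there are $\binom n2$ sizes, and at most $2xn$ of them have $\min\{a,b\}<x$.
\end{proof}

\section{Unsuitable parameters}\label{seclimits}

Cath's share may tend to one, but not arbitrarily fast. For a non-empty family $\cA$ of non-empty sets, let $\tau(\cA)$ be the least size of a {\em transversal}, that is, of a set meeting every member of $\cA$. In this section $s=a+b$.

\begin{lemm}\label{transversal}
Let $\cA,\cA'\subseteq\binom Da$ and $\cB\subseteq\binom Db$ be non-empty, and suppose that $(\cA,\cB)$ and $(\cA',\cB)$ are safe.
\begin{enumerate}
\item Any two of $\tau(\cA),\tau(\cA'),\tau(\cB)$ differ by at most $s$.
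\item If $\tau(\cA)\geq2s$, then $\bigcup\cA\subseteq\bigcup\cA'$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $T$ be a smallest transversal of $\cA$. By minimality, some $A\in\cA$ meets $T$ in a single card $x$. If some $B\in\cB$ avoided $T\cup A$, then Alice would hold $x$ in every deal with union $A\cup B$, contrary to safety. Hence $\tau(\cB)\leq\tau(\cA)+a$, and symmetrically $\tau(\cA)\leq\tau(\cB)+b$. The same holds for $\cA'$, which gives the first claim.

If $\tau(\cA)\geq2s$, then $\tau(\cB)>a$ and $\tau(\cA')>b$. So every $A\in\cA$ occurs in a deal of $(\cA,\cB)$, and safety gives $A\subseteq\bigcup\cB$. Likewise, every $B\in\cB$ occurs in a deal of $(\cA',\cB)$, and so $B\subseteq\bigcup\cA'$.
\end{proof}

\begin{theo}\label{impossible}
If $(a,b,c)$ is solvable, then $n<7(a+b)\min\{a,b\}^2$.
\end{theo}

\begin{proof}
Assume that $a\leq b$, and put $r=a(a+1)s$. Since $2r+3s\leq7a^2s$, it suffices to derive a contradiction from $n\geq2r+3s$.

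Fix an execution of full length of a safe and informative protocol, and let $(\cA_t,\cB_t)$ be the position after $t$ announcements. These positions are safe. Their families are non-empty and decreasing, and at most one of the two changes in each step. Initially $\tau(\cA_0)=n-a+1>r+2s$. At the end $\tau(\cA_t)\leq b+1$, because Bob's actual hand meets every member of $\cA_t$ other than Alice's actual hand. Let $u$ be the first time with $\tau(\cA_u)\leq r+2s$, and let $T$ be a smallest transversal of $\cA_u$. By Lemma~\ref{transversal}, $\tau(\cA_u)>r+s$ and $\tau(\cB_u)>r$.

Let $E$ be any set of at most $r$ cards, and let $t\leq u$. Both $\cA_t$ and $\cB_t$ have members avoiding $E$. Among the members of $\cA_t$ that avoid $E$, let $\cA_t^E$ consist of those with the fewest cards in $T$, and call this number of cards $\mu_t(E)$. Define $\cB_t^E$ in the same way. The position $(\cA_t^E,\cB_t^E)$ is safe. Indeed, take one of its deals, and a deal of $(\cA_t,\cB_t)$ with the same union. The latter avoids $E$ and has the same total number of cards in $T$, so both of its hands attain their minimum.

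The number $\mu_t(E)$ does not decrease with $t$. We have $\mu_0(E)=0$, since $n-|T|-|E|\geq a$, whereas $\mu_u(E)\geq1$. At the first time $t$ with $\mu_t(E)\geq1$, the set $\bigcup\cA_t^E$ meets $T$ and $\bigcup\cA_{t-1}^E$ does not. Bob's family is unchanged in this step, so Lemma~\ref{transversal} gives $\tau(\cA_t^E)<2s$. In a later step where $\mu_t(E)$ stays the same, $\cA_t^E$ can only shrink, so its transversal number does not grow. In each of the at most $a-1$ other steps, it grows by at most $s$, again by Lemma~\ref{transversal}. Therefore
\[\tau(\cA_u^E)\leq(a+1)s.\]

Start with $E=\varnothing$, and repeatedly add to $E$ a smallest transversal of $\cA_u^E$. We can do this $a$ times while keeping $|E|\leq r$, and each addition increases $\mu_u(E)$. We end with $\mu_u(E)\geq a+1$, which is impossible for hands of $a$ cards.
\end{proof}

Our protocol is only weakly secure: the published set $A^*$ tells Cath the owners of most cards with high probability. When $c$ is much larger than $a+b$, every informative protocol has this defect. The proof counts pairs of overlapping hands, an idea that goes back to \cite{fpr}.

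\begin{prop}\label{guess}
Let $c\geq1$. Suppose that an executable and informative protocol is run on a uniformly random deal, each announcement being drawn from a distribution that depends on the speaker's hand and the run so far. Then Cath can name $a$ cards of which, on average, at most $6ab/c+2$ are not Alice's.
\end{prop}

\begin{proof}
Given hands $A$ and $B$, the probability of a complete run $\omega$ has the form $p_\omega(A)q_\omega(B)$. We have $\sum_\omega p_\omega(A)q_\omega(B)\leq1$ even when $A$ and $B$ overlap. Let $N_k$ be the number of pairs $(A,B)\in\binom Da\times\binom Db$ with $|A\cap B|=k$. Then
\[\frac{N_k}{N_0}=\binom ak\binom{b+c}{b-k}\Big/\binom{b+c}b\leq\frac{(ab/c)^k}{k!}.\]

Cath draws a deal $(A',B',C)$ from the conditional distribution given $C$ and $\omega$, and names $A'$. Write $x=p_\omega(A)q_\omega(B)$ and $x'=p_\omega(A')q_\omega(B')$. An outcome $(\omega,A,B,A',B')$ that can occur has probability at most
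\[\frac{x}{N_0}\cdot\frac{x'}{\max\{x,x'\}}\leq\frac{\sqrt{xx'}}{N_0}\leq\frac{p_\omega(A)q_\omega(B')+p_\omega(A')q_\omega(B)}{2N_0}.\]
Her number of mistakes is $|A'\cap B|=|A\cap B'|$. By informativity, each of the triples $(\omega,A,B')$ and $(\omega,A',B)$ determines the outcome. Summing, she makes exactly $k$ mistakes with probability at most $N_k/N_0$. For $k\geq6ab/c$ this is at most $(e/6)^k\leq2^{-k}$, and $\sum_kk2^{-k}=2$.
\end{proof}

\section{Conclusions and further research}

When Alice and Bob hold fixed positive fractions of a large deck, the generalized Russian cards problem always has a solution, however large Cath's fraction is. The condition $c<\max\{a,b\}$, common to the earlier protocols, is thus not inherent in the problem.

The exact boundary remains open. For equal hands, $(a,a,c)$ is solvable for all $c$ up to order $a\sqrt{\ln a}/\ln\ln a$ and unsolvable for $c\geq14a^3$. We do not know whether $c=a^{1+\varepsilon}$ is attainable for some fixed $\varepsilon>0$. Theorem~\ref{main} also says nothing about very unequal hands, such as those treated in \cite{colouring}.

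Our protocol is long, its lines and codes come from probabilistic arguments, and the decks it needs are far too large for practical use. It would be interesting to find small explicit examples in which Cath holds most of the cards. Finally, while Proposition~\ref{guess} rules out probabilistic security against a very large eavesdropper, it leaves room for weak $k$-security in the sense of \cite{swanson}, and one may ask whether this too can be achieved for almost all sizes.

\end{document}
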